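# Existence and Collapse in Four-Dimensional Lattice Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the Euclidean Regge path integral on the four-dimensional hypercubic lattice exists, with no cutoff on the size or shape of the simplices. With a curvature squared term it converges, with an extensive free energy, for measure exponent $\sigma>-5/16$ and $k^2<4a\lambda$. The first bound is sharp. The second is sharp for area-weighted hinge volumes, and sharp up to explicit factors for barycentric ones. In the pure Einstein theory the integral exists at $k=0$ and diverges for every $k\neq0$.

## I. INTRODUCTION

This paper addresses the question of when the path integral of Euclidean Regge gravity (Regge, 1961) exists in four dimensions. The action contains a volume term with coefficient $\lambda$, the Regge term with coefficient $k=1/8\pi G$, and a curvature squared term with coefficient $a$ (Hamber and Williams, 1984).

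The usual picture is set out in the review (Hamber, 2007). For $a=0$ and $\lambda=1$, simulations show a smooth phase at small $k$ and a collapsed phase at larger $k$. Continuing the smooth branch gives a critical point $k_c\simeq0.064$ with exponent $\nu\simeq1/3$ (Hamber, 2000, 2015). The review argues that the measure controls the conformal instability at strong coupling, and that the partition function is analytic at $k=0$. The idea that entropy can compensate an unbounded action goes back to (Berg, 1985), and was tested numerically in (Beirl, Gerstenmayer, Markum and Riedler, 1994). For a survey see (Loll, 1998).

Analytical results are more limited. The paper of Beirl et al. exhibits a spike of bounded volume and unbounded action, and presents evidence that such geometries do not contribute at small $k$. In two dimensions spikes make high moments of the edge lengths diverge (Ambjørn, Nielsen, Rolf and Savvidy, 1997). Borissova, Dittrich, Qu and Schiffer (2024) derive the reduction of the action of a long spike to lower-dimensional geometry, and note that spikes are exponentially enhanced in Euclidean signature. Miković (2022) points out that damping by the volume does not by itself guarantee convergence, and obtains a finite integral by damping every edge separately. We know of no earlier proof that the standard hypercubic model exists at any value of its couplings.

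The first part of the paper defines the model and states the results. The next part proves existence, uniformly in the lattice size. The difficulty there is that a simplex of bounded volume can be arbitrarily long, so a lower bound on the action is not enough. The following part constructs collapsed geometries of constant curvature, of either sign, which show where existence ends. The last part treats the strong coupling expansion.

Notation: Four-simplices are labeled by $s$, hinges (triangles) by $h$, edges by $e$, and faces of any dimension by $f$. We write $q_e=l_e^2$. The letters $c$ and $C$ denote positive constants, which in Secs. II and III do not depend on the lattice size.

## II. LATTICE FORMULATION

### A. Action and Measure

Let $V_s$ be the volume of a simplex, and $A_h$ and $\delta_h$ the area and deficit angle of a hinge. For $\lambda>0$, $a\ge0$ and real $k$ the action is

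$$
I=\lambda V-kS+aQ,\qquad V=\sum_sV_s,\quad S=\sum_h\delta_hA_h,\quad Q=\sum_h\frac{\delta_h^2A_h^2}{V_h}.\tag{1}
$$

On the periodic lattice with $L^4$ sites the partition function is

$$
Z_L=\int[dq]\,e^{-I},\qquad[dq]=\Theta(q)\prod_sV_s^{\sigma}\prod_edq_e .\tag{2}
$$

Here $\Theta=1$ if every simplex is a nondegenerate Euclidean simplex, and $\Theta=0$ otherwise. Configurations with $\Theta=1$ will be called admissible. The DeWitt measure corresponds to $\sigma=0$.

The hinge volume $V_h$ requires a rule for sharing $V_s$ among the ten hinges of $s$. We use

$$
V_h=\sum_{s\supset h}w_{h,s}V_s,\qquad w_{h,s}=\frac{A_h^p}{\sum_{h'\subset s}A_{h'}^p},\qquad0\le p\le1 .\tag{3}
$$

The case $p=0$ is the barycentric rule used in simulations. The rules with $p>0$, which we introduce here, will be called area-weighted. All of them agree on equilateral simplices, and the choice plays no role when $a=0$. In terms of the local curvature $r_h=\delta_hA_h/V_h$,

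$$
I=\sum_hV_h\,(\lambda-kr_h+ar_h^2).\tag{4}
$$

### B. The Hypercubic Lattice

Each hypercube is divided into 24 simplices in the usual way (Roček and Williams, 1981). Let $e_1,\dots,e_4$ be the unit vectors and $e_5=-(e_1+\dots+e_4)$. The simplices at a site $x$ are

$$
\{x,\ x+e_{\pi1},\ x+e_{\pi1}+e_{\pi2},\ \dots,\ x+e_{\pi1}+\dots+e_{\pi4}\},\qquad\pi\in S_5 .\tag{5}
$$

We take $L\ge4$ throughout. The torus has $N_1=15L^4$ edges and $N_4=24L^4$ simplices. Translations and permutations of $e_1,\dots,e_5$ generate a symmetry group $\mathcal G$. By Eq. (5) it acts transitively on pairs consisting of a simplex and one of its vertices.

The 30 neighbors of the origin are $e_X=\sum_{i\in X}e_i$, with $X$ a nonempty proper subset of $\{1,\dots,5\}$. We call $|X|$ the *level* of the neighbor. Two neighbors are adjacent exactly when their subsets are nested, because the only linear relation among the $e_i$ is $\sum_ie_i=0$. This remains true on the torus, since the coordinates of $e_X-e_Y-e_Z$ are at most 3 in modulus. There are 150 adjacent pairs. Each of the 120 simplices at the origin has one vertex of each level.

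A hinge formed by the origin and two neighbors of levels $m<m'$ lies in $n_{mm'}=m!\,(m'-m)!\,(5-m')!$ simplices. The angles $\beta_{mm'}=2\pi/n_{mm'}$ are therefore

$$
\beta_{12}=\beta_{14}=\beta_{34}=\frac\pi3,\qquad\beta_{13}=\beta_{23}=\beta_{24}=\frac\pi2 .\tag{6}
$$

### C. Geometry of a Simplex

In barycentric coordinates the metric of $s$ is the quadratic form

$$
g_s(\xi)=-\sum_{i<j}q_{ij}\,\xi_i\xi_j\qquad\text{on}\quad\sum_i\xi_i=0 .\tag{7}
$$

The simplex is admissible exactly when $g_s$ is positive definite. For any coefficients $c_{ij}$,

$$
\Big|\sum_{i<j}c_{ij}\xi_i\xi_j\Big|\le2\max|c_{ij}|\sum_i\xi_i^2 .\tag{8}
$$

For $q_e\equiv1$ one has $g_s=\frac12\sum_i\xi_i^2$. Hence all configurations with $|q_e-1|\le1/8$ are admissible, and every local term of the action and of $\ln V_s$ is bounded on them. Edges in this range will be called *regular*.

We will also compare two metrics which satisfy, for small $\zeta$,

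$$
(1-\zeta)\,g_s\le\tilde g_s\le(1+\zeta)\,g_s .\tag{9}
$$

Their areas, volumes and shares $w_{h,s}$ agree up to factors $1+O(\zeta)$. The cosines of the dihedral angles are, up to sign, normalized scalar products in the inverse metric. They agree up to $O(\zeta)$, so the angles agree up to $O(\sqrt\zeta)$. These estimates do not depend on the shape of $s$.

Finally, let $H_s^{\min}$ be the smallest altitude of $s$, and define the size and the distortion of $s$ by

$$
\ell_s=(24V_s)^{1/4},\qquad\rho_s=\ell_s/H_s^{\min}.\tag{10}
$$

### D. Statement of the Results

For a finite set of edges $\Lambda$, let $W_\Lambda$ be the product of those local factors of $\Theta\prod_s V_s^\sigma e^{-I}$ which depend on $q_\Lambda$. A *Gibbs state* is a probability measure on admissible configurations of the infinite lattice whose conditional distribution in each $\Lambda$ is $W_\Lambda\,dq_\Lambda$, normalized.

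**(A) Existence.** *Let $\sigma>-5/16$, and let either $k^2<4a\lambda$ or $k=a=0$. Then for all $L\ge4$, $s$ and $h$,*

$$
|\ln Z_L|\le CL^4,\qquad\big\langle\ln\rho_s+|\ln V_s|+V_s\big\rangle\le C,\qquad a\,\big\langle\delta_h^2A_h^2/V_h\big\rangle\le C .\tag{11}
$$

*There is a translation invariant Gibbs state obeying the same local bounds. With regular boundary conditions the free energy per site has a finite thermodynamic limit. For $\sigma\le-5/16$ one has $Z_L=\infty$ at all couplings.*

**(B) Collapse.** *Set*

$$
\gamma=1\ \ (p>0),\qquad\gamma=\tfrac35\ \ (p=0,\ k>0),\qquad\gamma=\tfrac25\ \ (p=0,\ k<0).\tag{12}
$$

*If $\gamma k^2>4a\lambda$, then for every $\sigma$ one has $Z_L=\infty$ for all $L\ge4$, and no Gibbs state exists. For $a=0$ this covers every $k\ne0$.*

**(C) Strong coupling series.** *Let $\sigma>-5/16$. For $a>0$ and $p>0$ the series for $Z_L$ in powers of $k$ has radius of convergence exactly $2\sqrt{a\lambda}$. For $a=0$ the integrals defining its coefficients diverge from some order on, independent of $L$. For $\sigma=0$ they diverge at every order $n\ge403$.*

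## III. EXISTENCE OF THE PATH INTEGRAL

The plan is to integrate the edges one at a time against kernels of bounded integral. No single order of integration gives a useful bound. The geometric mean over all symmetry-related orders does, because the volumes of the intermediate faces cancel.

### A. Altitudes

For an $m$-dimensional face $f$, let $|f|$ be $m!$ times its volume, with $|f|=1$ for a vertex. The altitude of $f$ at a vertex $i$ is

$$
H_i^f=|f|\,/\,|f\setminus i| .\tag{13}
$$

It is the distance from $i$ to the affine hull of the other vertices, so $H_i^f\ge H_i^s$ whenever $f\subset s$.

Removing the vertices of $s$ one at a time expresses $\ell_s^4$ as a product of four altitudes of nested faces, the last being an edge length. Consequently any four of the five $H_i^s$ have product at most $\ell_s^4$. Choosing the last edge to be the longest one, of length $D_s$, also gives $D_s(H_s^{\min})^3\le\ell_s^4$. With $\bar H_s$ the geometric mean of the five $H_i^s$, it follows that

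$$
\rho_s\ge1,\qquad\bar H_s\le\ell_s\,\rho_s^{-1/5},\qquad D_s\le\ell_s\,\rho_s^3 .\tag{14}
$$

In particular, every altitude of every face of $s$ lies between $1/M_s$ and $M_s$, where

$$
M_s=\rho_s^3\,e^{|\ln\ell_s|}.\tag{15}
$$

### B. Integration over One Edge

Fix $0<\eta\le1$ and set $\psi(x)=e^{-\eta|\ln x|}$, so that $\int_0^\infty\psi\,dx/x=2/\eta$. For an edge $e=(ij)$ of a face $f$ define

$$
\kappa_{e,f}=\Theta_f\,\frac{\psi(H_i^f)}{H_i^fH_j^f},\tag{16}
$$

where $\Theta_f$ requires $f$ to be nondegenerate. We claim that, whatever the other edges of $f$ are,

$$
\int dq_e\;\kappa_{e,f}\le16/\eta .\tag{17}
$$

If $f=e$ the integral equals $4/\eta$. Otherwise, drop perpendiculars from $i$ and $j$ to the affine hull of $f\setminus\{i,j\}$. Their lengths $b_i,b_j$ are fixed by the other edges, and the angle $\theta\in(0,\pi)$ between them parametrizes the allowed range of $q_e$. One has

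$$
q_e=\text{const}-2b_ib_j\cos\theta,\qquad H_i^f=b_i\sin\theta,\qquad H_j^f=b_j\sin\theta .
$$

The integral is therefore $2\int_0^\pi\psi(b_i\sin\theta)\,d\theta/\sin\theta$. On $(0,\pi/4)$ and $(3\pi/4,\pi)$ use $d\theta/\sin\theta\le\sqrt2\,|d\ln\sin\theta|$. On the middle interval use $\psi/\sin\theta\le\sqrt2$. The total is at most $8\sqrt2/\eta+\sqrt2\,\pi\le16/\eta$.

### C. Ordering of the Edges

Consider the cube $K=[0,L]^4$ before its opposite faces are identified. Its simplices are the domains of linearity of the convex function

$$
\sum_{|m|\le L}\Big(\sum_\mu|x_\mu-m|+\sum_{\mu<\nu}|x_\mu-x_\nu-m|\Big).
$$

A triangulation of a convex polytope obtained in this way is shellable (Ziegler, 1995, Lecture 8). That is, its simplices can be ordered so that each one after the first meets the union of its predecessors in a nonempty union of tetrahedra.

If that union consists of one tetrahedron, the step adds a new vertex and four new edges. If it consists of two, the step adds exactly one new edge. If it consists of more, no edge is added. The number of vertex steps is $n=(L+1)^4-5$. Let $n'$ be the number of one-edge steps.

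List the edges of $K$ in the order in which they are added, and let $s(e)$ be the simplex that adds $e$. Assign to each edge a face $f(e)\subset s(e)$ as follows.

∘ For the ten edges of the first simplex, $f(e)=e$.

∘ In a vertex step with new vertex $v_0$, choose an ordering $v_1,\dots,v_4$ of the old vertices. List the edges $(v_0v_m)$ in that order, with faces $f_m=(v_0v_1\dots v_m)$.

∘ In a one-edge step, $f(e)=s(e)$.

In each case all other edges of $f(e)$ precede $e$.

Now project to the torus. For each torus edge keep the first edge of $K$ that maps to it, and omit the others. The number $n_o$ of omitted edges satisfies

$$
10+4n+n'-n_o=N_1 .\tag{18}
$$

Define $P(q)=\prod_{e\text{ kept}}\kappa_{e,f(e)}$. Each factor depends only on its own torus edge and on earlier ones. Integrating in reverse order with Eq. (17) gives

$$
\int\prod_edq_e\;P\le(16/\eta)^{N_1}.\tag{19}
$$

On admissible configurations $\psi(H_i^f)\ge M_s^{-\eta}$ for $f\subset s$. For an omitted edge we use $H_i^sH_j^s\le H_i^fH_j^f$. Thus

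$$
\ln P\ge-\eta\sum_{\text{kept}}\ln M_{s(e)}-\sum_{\text{all }e}\ln\big(H_i^{f(e)}H_j^{f(e)}\big)+\sum_{\text{omitted}}\ln\big(H_i^{s(e)}H_j^{s(e)}\big).\tag{20}
$$

### D. Average over the Lattice Symmetries

Let $\bar P$ be the geometric mean of $P$ over $\mathcal G$ and over the 24 orderings in each vertex step. Every term in this mean obeys Eq. (19). A geometric mean does not exceed the arithmetic mean, so $\bar P$ obeys Eq. (19) as well.

Write $\operatorname{av}$ for the mean over all simplices of the torus. By transitivity, any $\ln M_s$ in Eq. (20) averages to $\operatorname{av}\ln M$, and any $\ln H_i^s$ averages to $\operatorname{av}\ln\bar H$.

In a vertex step, the averaging makes $(s;v_0,\dots,v_4)$ uniformly distributed over simplices with ordered vertices. Let $\mu_m$ be the mean of $\ln|f|$ over pairs $f\subset s$ with $\dim f=m$. By Eq. (13), both $\ln H_{v_0}^{f_m}$ and $\ln H_{v_m}^{f_m}$ average to $\mu_m-\mu_{m-1}$. The four edges of the step therefore contribute

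$$
2\sum_{m=1}^4(\mu_m-\mu_{m-1})=2\mu_4=8\operatorname{av}\ln\ell\tag{21}
$$

to the second sum in Eq. (20). This is the cancellation announced above.

The first simplex contributes at most $20\operatorname{av}\ln D$ to that sum. Hence

$$
\ln\bar P\ge-\eta N_1\operatorname{av}\ln M-20\operatorname{av}\ln D-8n\operatorname{av}\ln\ell-2(n'-n_o)\operatorname{av}\ln\bar H .\tag{22}
$$

By Eq. (18), $n'-n_o=15L^4-4(L+1)^4+10$, which is at least $5L^4$ for $L\ge4$. Insert Eq. (14) in Eq. (22). The coefficient of $\operatorname{av}\ln\ell$ becomes $-2N_1=-\frac54N_4$. The coefficient of $\operatorname{av}\ln\rho$ is at least $2L^4-60\ge N_4/16$. So

$$
\bar P\ge\prod_s\ell_s^{-5/4}\,\rho_s^{1/16}\,M_s^{-5\eta/8}.
$$

Using Eq. (15), we obtain for $0<\eta\le1/60$ the basic inequality

$$
\boxed{\ \int\prod_edq_e\;\Theta(q)\prod_s\ell_s^{-5/4}\,\rho_s^{1/32}\,e^{-\eta|\ln\ell_s|}\ \le\ \Big(\frac{16}{\eta}\Big)^{15L^4}.\ }\tag{23}
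$$

The measure $\prod_e dq_e\prod_s\ell_s^{-5/4}$ is scale invariant. Equation (23) shows that the shapes of the simplices are integrable in this measure, with a positive power of the distortion to spare.

### E. Free Energy and Local Averages

If $k^2<4a\lambda$, the polynomial in Eq. (4) is bounded below by a positive multiple of $1+ar_h^2$. If $k=a=0$, then $I=\lambda V$. In both cases

$$
I\ge2c\,(V+aQ).\tag{24}
$$

For $\sigma>-5/16$ choose $0<\eta\le1/60$ with $2\eta\le4\sigma+\frac54$. Then

$$
V_s^\sigma\,e^{-cV_s}\,e^{\eta|\ln\ell_s|}\le C\,\ell_s^{-5/4}\,e^{-\eta|\ln\ell_s|}.
$$

Combining this with Eqs. (23) and (24) gives

$$
\int[dq]\,e^{-I+Y}\le e^{CL^4},\qquad Y=c\,(V+aQ)+\sum_s\Big(\tfrac1{32}\ln\rho_s+\eta\,|\ln\ell_s|\Big).\tag{25}
$$

Since $Y\ge0$, this bounds $Z_L$ from above. Restricting all edges to be regular gives $Z_L\ge e^{-CL^4}$. Jensen's inequality then yields $\langle Y\rangle\le CL^4$. Every term of $Y$ is nonnegative and has $L^4$ translates, so Eq. (11) follows.

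In particular, the expected fraction of simplices with distortion above $R>1$ is at most $C/\ln R$, on lattices of any size.

The condition on $\sigma$ is necessary. Under $q\to uq$ with $u\to0$, $V$ and $S$ tend to zero and $Q$ is unchanged. The radial part of the measure is $u^{(15+48\sigma)L^4}du/u$, which is not integrable at $u=0$ when $\sigma\le-5/16$.

### F. Infinite Volume Limit

By Eq. (14), the conditions $\rho_s\le R$ and $|\ln V_s|\le R$ define a compact set of nondegenerate simplices. Equation (11) therefore makes the torus measures tight. A subsequence converges, on every finite set of edges, to a translation invariant measure $\mu$ on admissible configurations. The local bounds pass to $\mu$ by Fatou's lemma.

To see that $\mu$ is a Gibbs state, take a continuous function $\varphi(q_\Lambda,q'_\Lambda,q_{\rm out})$ of finitely many edges, including all those that enter $W_\Lambda$. Let it have compact support in the region where both configurations are nondegenerate. On a large torus the average

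$$
\Big\langle\int dq'_\Lambda\;W_\Lambda(q'_\Lambda,q_{\rm out})\,\varphi(q_\Lambda,q'_\Lambda,q_{\rm out})\Big\rangle
$$

is unchanged when the first two arguments of $\varphi$ are exchanged. The quantity being averaged is bounded and continuous, so the same holds for $\mu$. Thus $\mu(dq_\Lambda|q_{\rm out})\,W_\Lambda(q'_\Lambda,q_{\rm out})\,dq'_\Lambda$ is symmetric in $q_\Lambda$ and $q'_\Lambda$. This forces $\mu(dq_\Lambda|q_{\rm out})$ to be proportional to $W_\Lambda\,dq_\Lambda$.

For the free energy we use the standard subadditivity argument (Ruelle, 1969). Let $Z_L^K$ be the partition function of the cube with *regular boundary conditions*: every edge with both ends within one lattice unit of $\partial K$ is regular, and hinges lying in $\partial K$ are left out of Eq. (4).

Place $j^4$ copies of $K$, with $j=\lfloor L'/(L+1)\rfloor$ and spacing $L+1$, in a cube or torus of side $L'$. Restrict all remaining edges to be regular. Any simplex outside the copies, and any simplex at a hinge not interior to a copy, then has only regular edges. Hence

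$$
\ln Z_{L'}^K,\ \ \ln Z_{L'}\ \ge\ j^4\ln Z_L^K-C\,\big(L'^4-j^4L^4+j^4L^3\big).\tag{26}
$$

The torus inequality with $L'=L+1$ gives $\ln Z_L^K\le CL^4$, and the regular configurations give $\ln Z_L^K\ge-CL^4$. The cube inequality gives

$$
\liminf_{L'\to\infty}L'^{-4}\ln Z_{L'}^K\ge(L+1)^{-4}\ln Z_L^K-C/L .
$$

Taking the upper limit in $L$ shows that $L^{-4}\ln Z_L^K$ converges. This completes the proof of (A).

## IV. COLLAPSED GEOMETRIES

By Eq. (4), the action density is lowest at the curvature $r_h=k/2a$. We now build geometries which have this curvature over an unbounded volume, while involving only a fixed number of simplices. The asymptotics of the spike are of the type studied in (Borissova et al., 2024). The additional steps are the tuning to constant curvature, the negative curvature solution, and the insertion into an arbitrary configuration.

### A. General Construction

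Let $B_1$ consist of the origin, to which we assign level 0, and its neighbors. Let $B_2$ be the set of sites at most two edges from the origin, and $\Lambda$ the set of edges with an end in $B_2$. Fix any admissible configuration $\bar q$, on the torus or on the infinite lattice. We will show that $\int W_\Lambda\,dq_\Lambda=\infty$ when the other edges are held at $\bar q$.

Take $d=1$ or $2$, and five affinely independent points $(y_m,z_m)\in\mathbb R^d\oplus\mathbb R^{4-d}$, $m=0,\dots,4$. For $t\ge1$ and fixed $\epsilon>0$, map every site of level $m$ to

$$
x_m=(t\,y_m,\ \epsilon\,z_m).\tag{27}
$$

Map each site $v\in B_2\setminus B_1$ to $bE_v$, where the $E_v$ are orthonormal and orthogonal to $\mathbb R^4$. Define $q(t)$ as follows. An edge with both ends in $B_2$ has the squared distance between the images of its ends. An edge with exactly one end in $B_2$ has $q_e=\bar q_e+b^2$. All other edges keep the value $\bar q_e$.

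A simplex that meets $B_1$ lies in $B_2$ and has at most one vertex of each level. Its metric is

$$
g_s=t^2\Big|\sum_m\xi_my_m\Big|^2+\epsilon^2\Big|\sum_m\xi_mz_m\Big|^2+b^2\sum_v\xi_v^2,\tag{28}
$$

which is positive definite and nondecreasing in $t$. Any other simplex has the $t$-independent metric

$$
g_s=\bar g_s+b^2\sum_v\xi_v^2+\sum_{v<v'}\bar q_{vv'}\,\xi_v\xi_{v'},
$$

with sums over its vertices in $B_2$. By Eq. (8) this is positive definite once $b^2\ge2\max_{e\in\Lambda}\bar q_e$.

So $q(t)$ is admissible, and it runs along a straight half-line. Every simplex containing an edge of $\Lambda$ satisfies $g_s\ge c\sum_i\xi_i^2$, uniformly in $t$.

We use two choices of the $y_m$:

$$
\begin{aligned}
&\text{spike }(d=1):&&y_0=1,\quad y_1=y_2=y_3=y_4=0;\\
&\text{fin }(d=2):&&y_0=(1,0),\quad y_1=y_4=(0,1),\quad y_2=y_3=0.
\end{aligned}\tag{29}
$$

### B. Asymptotic Form of the Action

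For a face $f$, let $j_f$ be the affine dimension of the $y$-values of its vertices, with $y=0$ outside $B_1$. By Eq. (28), its Gram determinant is a polynomial in $t^2$ of degree $j_f$ with positive leading coefficient. Its volume is therefore of order $t^{j_f}$.

Only faces containing the origin can have $j_f=d$. The 120 simplices at the origin all do, and they are congruent. Their total volume $V_*$ is of order $t^d$. A hinge with $j_h=d$ will be called *large*. Each simplex at the origin has six large hinges in the spike and four in the fin.

For $h\subset s$ the quantity $w_{h,s}V_s$ is of order $t^{\,j_s-p(j_s-j_h)}$. This is at least $t^{j_h}$, since $p\le1$. It follows that

$$
A_h+A_h^2/V_h=O(t^{j_h}).\tag{30}
$$

Deficit angles are bounded, so the hinges that are not large contribute $O(t^{d-1})$ to $S$ and $Q$.

All simplices around a large hinge with levels $(0,m,m')$ have the same dihedral angle $\theta_{mm'}$ there, and the same share $w$. The number of these simplices cancels in $r_h$, leaving

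$$
r_h=\frac{(\beta_{mm'}-\theta_{mm'})\,A_h}{w\,V_s}.\tag{31}
$$

As $t\to\infty$, the fraction of $V_*$ assigned to large hinges tends to 1 if $p>0$. If $p=0$ it equals $6/10$ for the spike and $4/10$ for the fin. These are the values $\gamma$ of Eq. (12).

Suppose that $r_h$ tends to the same limit $r$ on all large hinges. Then the part of the action that depends on $q_\Lambda$ is

$$
I_\Lambda=V_*\,\big[\lambda-\gamma\,(kr-ar^2)+o(1)\big].\tag{32}
$$

The next two subsections show that every $r>0$ is realized by a spike, and every $r<0$ by a fin.

### C. Spikes of Constant Positive Curvature

Take $z_0=0$, and let $z_1,\dots,z_4$ span a tetrahedron with edge lengths $l_{mm'}$ and volume $v$. The direction of $x_0-x_m$ tends to the first axis. Hence $\theta_{mm'}$ tends to the dihedral angle of the tetrahedron at the edge $(mm')$. Moreover $A_h\sim t\epsilon\,l_{mm'}/2$ and $V_s=t\epsilon^3v/4$, and the limiting shares are proportional to $l_{mm'}^p$.

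By Eq. (31), we need a tetrahedron whose six dihedral angles satisfy

$$
\beta_e-\theta_e=\tau\,l_e^{\,p-1},\qquad\tau>0 .\tag{33}
$$

Such a tetrahedron exists, by the following fixed point argument. Let $\Delta$ be the set of vectors $u\in\mathbb R^6$ with $u_e\ge0$ and $\sum_e u_e=1$. For $u\in\Delta$, form the symmetric $4\times4$ matrix $\mathsf C(\tau)$ indexed by the faces of the tetrahedron. Its diagonal vanishes, and its entry for the two faces meeting at $e$ is $\cos(\beta_e-\tau u_e)$. Let $\tau$ increase from 0 to the value $\tau_1$ at which one of these angles first vanishes.

By Eq. (6), $\mathsf C(0)$ is half the adjacency matrix of a path with four nodes. Its largest eigenvalue is $\cos(\pi/5)<1$. For $0\le\tau\le\tau_1$ the matrix is nonnegative and irreducible, and its entries are nondecreasing, at least one of them strictly. By the Perron–Frobenius theorem its largest eigenvalue is strictly increasing. At $\tau_1$ it exceeds 1, because one off-diagonal entry equals 1. So the eigenvalue equals 1 at a unique $\tau(u)\in(0,\tau_1)$, which depends continuously on $u$.

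At that point $1-\mathsf C$ is positive semidefinite of rank three, with a strictly positive null vector. It is thus the Gram matrix of four unit vectors which span $\mathbb R^3$ and obey a linear relation with positive coefficients. These are the outer normals of a nondegenerate tetrahedron, unique up to similarity, with dihedral angles $\beta_e-\tau(u)u_e$.

The map $u_e\mapsto l_e^{p-1}/\sum_{e'}l_{e'}^{p-1}$ sends $\Delta$ continuously to itself. By Brouwer's theorem it has a fixed point, and this solves Eq. (33).

For this tetrahedron all large hinges have the same limit $r=\text{const}/\epsilon^2>0$. Any positive $r$ is obtained by choosing $\epsilon$.

### D. Fins of Constant Negative Curvature

Take $z_0=z_1=z_2=0$, and let $z_3,z_4$ be unit vectors in the plane making an angle $\phi$. The large hinges have levels $(0,m,m')$ with $m\in\{1,4\}$ and $m'\in\{2,3\}$. Each has area $A_h\sim t^2/2$, and its plane tends to $\mathbb R^2\oplus0$.

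The limiting dihedral angle is therefore measured in the $z$-plane. It is the angle between $z_{5-m}-z_m$ and $z_{5-m'}-z_{m'}$, which gives

$$
\theta_{12},\ \theta_{34}\to\phi,\qquad\theta_{13},\ \theta_{24}\to\pi-\phi .
$$

Choose $\phi=5\pi/12$. By Eq. (6), all four differences $\beta-\theta$ then have the same limit,

$$
\frac\pi3-\frac{5\pi}{12}=\frac\pi2-\frac{7\pi}{12}=-\frac\pi{12}.\tag{34}
$$

The four shares also have a common limit $w$, equal to $1/4$ for $p>0$ and $1/10$ for $p=0$. Since $V_s=t^2\epsilon^2\sin\phi/24$, Eq. (31) gives

$$
r=-\frac{\pi}{w\,\epsilon^2\sin\phi}.\tag{35}
$$

Any negative $r$ is obtained by choosing $\epsilon$. Geometrically, the fin is a large triangle fibered by a small surface made of 120 parallelograms, with total deficit angle $-40\pi$.

### E. Divergence of the Path Integral

Suppose $\gamma k^2>4a\lambda$. Use the spike if $k>0$ and the fin if $k<0$. Choose $r=k/2a$ if $a>0$, and any $r$ with $\gamma kr>\lambda$ if $a=0$. Then Eq. (32) gives $I_\Lambda\le-2c\,t^d$ for large $t$.

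It remains to show that these geometries occupy enough phase space. Change the edges of $\Lambda$ independently, each by at most a small fixed amount. Because $g_s\ge c\sum_i\xi_i^2$, Eq. (8) shows that the new metrics obey Eq. (9), with $\zeta$ as small as we please and independent of $t$. By Eq. (30) the action changes by $O(\sqrt\zeta\,t^d)$.

For small $\zeta$ we therefore have $I_\Lambda\le-c\,t^d$ at large $t$, throughout a tube of *fixed cross section* around the half-line $q(t)$. In this tube the factor $\prod_sV_s^\sigma$ is bounded below by an inverse power of $t$. Hence

$$
\int W_\Lambda\,dq_\Lambda=\infty\tag{36}
$$

for every admissible exterior configuration. No conditional distribution in $\Lambda$ can be normalized, so there is no Gibbs state. On the torus, integrating Eq. (36) over the remaining edges gives $Z_L=\infty$. This proves (B).

For $a=0$, fixing the total volume does not remove the divergence. Write $q=u\hat q$ with $V(\hat q)=1$, so that $[dq]$ factors into a power of $u$ and a measure $d\hat\mu$ on shapes. At volume $V_0$ the integral is proportional to $\int d\hat\mu\,\exp(k\sqrt{V_0}\,S(\hat q))$. Thicken the tube in all edges of the torus, and consider the part with $T\le t\le2T$. There $u$ is of order $T^{d/2}$, so the corresponding shapes have $\hat\mu$-measure at least an inverse power of $T$. On them $kS(\hat q)\ge cT^{d/2}$, and the integral diverges.

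## V. STRONG COUPLING EXPANSION

The expansion in powers of $k$ is

$$
Z_L(k)=\sum_n\frac{k^n}{n!}\int[dq]\,e^{-\lambda V-aQ}\,S^n .\tag{37}
$$

Let $a>0$ and $p>0$. By (A) and the inequality $e^{|kS|}\le e^{kS}+e^{-kS}$, the series converges for $|k|<2\sqrt{a\lambda}$. If its radius were larger, its even terms would give a finite value for $Z_L(k)+Z_L(-k)$ at some larger $k$, contradicting (B). This proves the first part of (C).

Now let $a=0$. Use the spike of Sec. IV.C, but map *every* site of the torus outside $B_1$ to its own unit vector $E_v$. Let $\epsilon\to0$, with $T=\epsilon^{-3}$ and $T\le t\le2T$. Constants may now depend on $L$.

Assign weights $\omega_i=T$ to the origin, $\omega_i=\epsilon$ to its neighbors, and $\omega_i=1$ to all other sites. The metric of Eq. (28), with $b=1$, is at least $t^2\xi_0^2+\sum_v\xi_v^2$. It is also at least $\epsilon^2$ times its value at $t=\epsilon=1$. Hence

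$$
g_s\ge c\sum_i\omega_i^2\,\xi_i^2 .
$$

By Eq. (8), changes $|\Delta q_{ij}|\le c'\omega_i\omega_j$ with small $c'$ then obey Eq. (9) with small $\zeta$.

In the region so defined, the simplices at the origin have volume of order $T\epsilon^3=1$, so $V\le C$. The large hinges have area of order $T\epsilon=\epsilon^{-2}$, and by Eq. (33) their deficit angles are bounded below by a positive constant. All other areas are bounded. Thus $S\ge c\,\epsilon^{-2}$.

There are 30 edges at the origin, 150 between its neighbors, and $30\cdot30-30-2\cdot150=570$ from its neighbors to other sites. Parametrize the first 30 by $t^2$ and 29 independent offsets. The Lebesgue measure of the region is then at least

$$
c\;T^2\,(T\epsilon)^{29}\,(\epsilon^2)^{150}\,\epsilon^{570}=c\,\epsilon^{806}.
$$

At $k=0$ and $\sigma=0$ the total curvature therefore has a tail no lighter than a power,

$$
\operatorname{Prob}(S\ge x)\ge c\,x^{-403}\qquad\text{for large }x .\tag{38}
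$$

Consequently $\langle|S|^n\rangle=\infty$ for all $n\ge403$. For other $\sigma$, the simplices meeting $B_1$ have $c\epsilon^4\le V_s\le C$, and their number is bounded independently of $L$. The exponent in Eq. (38) then changes by an amount bounded independently of $L$. This completes the proof of (C).

## VI. CONCLUSIONS and OUTLOOK

The domain of existence of the path integral is summarized in Table I. It does not depend on the lattice size, or on $\sigma$ in the range $\sigma>-5/16$.

| Action | $Z_L$ finite, free energy extensive | $Z_L=\infty$, no Gibbs state |
|---|---|---|
| $a=0$ | $k=0$ | $k\neq0$ |
| $a>0$, area-weighted | $\lvert k\rvert<2\sqrt{a\lambda}$ | $\lvert k\rvert>2\sqrt{a\lambda}$ |
| $a>0$, barycentric | $\lvert k\rvert<2\sqrt{a\lambda}$ | $k>2\sqrt{5a\lambda/3}$ or $k<-2\sqrt{5a\lambda/2}$ |

*Table I: Existence of the four-dimensional lattice path integral for $\sigma>-5/16$.*

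The results support one part of the usual picture and correct another.

∘ A strong coupling regime exists on arbitrarily large lattices, with bounded local averages and no cutoff on the geometry. The measure does control the shapes of the simplices.

∘ The measure does not control the conformal instability. For $a=0$ the entropy hypothesis fails at every $k\ne0$, and $Z_L$ is not analytic at $k=0$. The curvature squared term is therefore needed in Eq. (1) whenever $G$ is finite.

∘ The reported critical points lie where the integral diverges. This holds for $k_c\simeq0.064$ at $a=0$. It also holds for $k_c\simeq0.244$ at $a=0.005$, $\lambda=1$, with barycentric volumes (Hamber, 1993; see also Beirl, Markum and Riedler, 1994). For those couplings we find existence for $0\le k<0.141$ and divergence for $k>0.183$.

The last statement does not question the measurements themselves. It shows that they cannot be equilibrium averages of Eq. (2), and must describe either a metastable state or a model with an additional cutoff. The large exponent in Eq. (38) suggests why such a state could be very long lived, but we have not proved a bound on its lifetime.

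Several questions remain open. We have not treated the line $k^2=4a\lambda$ for $a>0$, or closed the gap in the last row of Table I. We have not shown that the Gibbs state is unique, or that its correlations decay exponentially. Nor do the results give a value for $\nu$. They do identify a range of couplings in which these questions concern a well defined probability measure.
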